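# A short proof of the dispersive estimate for Schrödinger operators in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlag proved that $\|e^{itH}P_{ac}(H)\|_{L^1\to L^\infty}\le C|t|^{-1}$ for $H=-\Delta+V$ on $\mathbb R^2$, provided zero is a regular point and $|V(x)|\le C(1+|x|)^{-\beta}$ with $\beta>3$. We give a short proof that needs only $\beta>2$. It uses one elementary oscillatory integral, which does not involve $V$, and Neumann series in a Banach algebra of functions of the spectral parameter.

## 1. Introduction

Write $\langle x\rangle=1+|x|$ and $\log^-s=\max(-\log s,0)$. Let $V:\mathbb R^2\to\mathbb R$ be bounded, integrable and not almost everywhere zero, and let $H=-\Delta+V$. Put $v=|V|^{1/2}$. Let $U=1$ where $V\ge0$ and $U=-1$ elsewhere, so that $V=Uv^2$.

Let $P$ be the orthogonal projection of $L^2(\mathbb R^2)$ onto $\mathbb Cv$, let $Q=1-P$, and let $G_0$ be the operator with kernel $-\frac1{2\pi}\log|x-y|$. As in [9, 13], zero is a *regular point* of the spectrum of $H$ if $Q(U+vG_0v)Q$ is invertible on $QL^2$.

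**Theorem.** *Suppose that $|V(x)|\le C\langle x\rangle^{-\beta}$ for some $\beta>2$, and that zero is a regular point of the spectrum of $H$. Then*
$$\|e^{itH}P_{ac}(H)f\|_\infty\le C_V|t|^{-1}\|f\|_1\qquad\text{for all } f\in L^1(\mathbb R^2),\ t\ne0 .$$

### Previous results

Schlag [13] proved this theorem for $\beta>3$. For energies bounded away from zero he needed only $\beta>2$. Erdoğan and Green [5, 6] extended his method to obstructions at zero energy and to weighted estimates. Moulin [11] gave a different proof for sufficiently large energies, assuming $\sup_y\int|V(x)||x-y|^{-1/2}dx<\infty$. For the two-dimensional *wave* equation, Beceanu [2] obtained decay estimates by Wiener algebra methods, under logarithmically weighted $L^1$ conditions on $V$.

Yajima's $L^p$ bounds for the wave operators [14] cover $1<p<\infty$ and do not imply the theorem. At $p=1,\infty$, Cheng, Miao and Yao [4] found that the favourable case is that of an s-wave resonance rather than the regular case. To my knowledge, the existing proofs of the full estimate all follow the low-energy scheme of [13] and assume at least $\beta>3$.

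### What is new

The main observation is that the functions $e^{ir\lambda}(1+|r|\lambda)^{-1/2}$, with coefficients of bounded variation, span an *algebra*. Every element of this algebra gives $|t|^{-1}$ decay when integrated against $e^{it\lambda^2}\lambda\,d\lambda$. It is therefore enough to show that the spectral density of $H$ belongs to the algebra. This replaces the main steps of [13] as follows.

| In [13] | Here |
|---|---|
| Stationary phase, with case distinctions, for each Born term and each low-energy term | One scalar integral, Lemma 1(c) |
| A Born remainder, estimated through derivatives of the perturbed resolvent | Dominated convergence and a Neumann series |
| A threshold expansion with error bounds, the Feshbach formula, and absolute boundedness of kernels | One triangular operator, (11) |
| Term-by-term cancellation between the two boundary values of the resolvent | One identity, (13) |

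The extension to $\beta>2$ takes no extra work. This is the whole range of exponents that guarantees $v\in L^2$, which the definition of a regular point requires.

Several ingredients are borrowed. The operator $U+vR_0v$ and the splitting $1=P+Q$ are used as in Jensen and Nenciu [9]. The idea of subtracting $\log(\lambda\langle y\rangle)$ and using $Qv=0$ is Schlag's. Inversion by local Neumann series is Wiener's argument; for its use in dispersive estimates, including taking a power of the operator at high energy, see [2, 3, 7, 8]. Identity (13) is classical in scattering theory. The proof cites only the standard facts in Section 2, which [13] also takes as known.

## 2. Standard facts

**The limiting absorption principle** (Agmon [1, §4], together with Kato's theorem [10] on the absence of positive eigenvalues). Let $L^{2,s}=\langle x\rangle^{-s}L^2$. If $V$ is real and $|V|\lesssim\langle x\rangle^{-1-\delta}$ for some $\delta>0$, then
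$$R(\lambda)=\lim_{\eta\downarrow0}(H-\lambda^2-i\eta)^{-1}$$
exists in the norm of operators $L^{2,1}\to L^{2,-1}$, locally uniformly in $\lambda>0$. Moreover $P_{ac}(H)=\mathbf 1_{(0,\infty)}(H)$.

We write $R_0(\lambda)$ for this limit when $V=0$. Our $V$ maps $L^{2,-1}$ to $L^{2,1}$, so the resolvent identities pass to the limit:
$$R=R_0-R_0VR=R_0-RVR_0. \tag{1}$$

**The free kernel.** The kernel of $R_0(\lambda)$ is $k(\lambda|x-y|)$, where $k=\frac i4H_0^{(1)}$. The classical expansions of the Hankel function [12, §§10.8, 10.17] give
$$k'(s)=-\frac1{2\pi s}+O(1)\quad(0<s\le1),\qquad \big(e^{-is}s^{1/2}k(s)\big)'=O(s^{-2})\quad(s\ge1).$$
Hence
$$k(s)=\ell(s)+\frac{e^{is}}{\sqrt{1+s}}\,h(s),\qquad \ell(s)=\frac1{2\pi}\log^-s, \tag{2}$$
where $h$ is bounded and absolutely continuous on $[0,\infty)$, and $h'\in L^1(0,\infty)$.

## 3. An algebra of amplitudes

From now on $I$ denotes a compact subinterval of $(0,\infty)$. **No implicit constant depends on $I$.** For $\lambda_0\in[0,\infty]$, the notation $I\to\lambda_0$ means that both endpoints of $I$ tend to $\lambda_0$.

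The absolutely continuous functions on $I$ form a Banach algebra $AC(I)$ with norm
$$[b]_I=\sup_I|b|+\int_I|b'|.$$
If $b$ is monotone and of one sign, then $[b]_I\le2\sup_I|b|$. For continuous $E$, integration by parts gives
$$\Big|\int_IE\,b\,d\lambda\Big|\le[b]_I\,\sup_{J\subset I}\Big|\int_JE\,d\lambda\Big|, \tag{3}$$
where $J$ runs over intervals.

For $r\in\mathbb R$ put
$$e_r(\lambda)=\frac{e^{ir\lambda}}{\sqrt{1+|r|\lambda}}.$$
Let $\mathcal A_I$ be the space of functions $a$ on $I$ for which the following norm is finite:
$$\|a\|_I=\inf\Big\{\sum_{j=1}^\infty[b_j]_I\ :\ a=\sum_{j=1}^\infty e_{r_j}b_j,\quad r_j\in\mathbb R,\ b_j\in AC(I)\Big\}.$$
It is a Banach space, being the quotient of $\ell^1(\mathbb R;AC(I))$ by the kernel of a bounded map into $C(I)$. Since $|e_r|\le1$, $e_0=1$ and $\overline{e_r}=e_{-r}$, we have
$$\sup_I|a|\le\|a\|_I,\qquad\|b\|_I\le[b]_I,\qquad\|\bar a\|_I=\|a\|_I.$$

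**Lemma 1.**

(a) *$\|a_1a_2\|_I\le2\|a_1\|_I\|a_2\|_I$.*

(b) *If $r,s\neq0$, then $\|e_re_s\|_I\to0$ as $I\to\infty$.*

(c) *$\big|\int_Ie^{it\lambda^2}a(\lambda)\,\lambda\,d\lambda\big|\lesssim|t|^{-1}\|a\|_I$ for all $t\ne0$.*

*Proof.* We have $e_re_s=e_{r+s}\,m$, where
$$m(\lambda)=\left(\frac{1+|r+s|\lambda}{(1+|r|\lambda)(1+|s|\lambda)}\right)^{1/2}.$$
The function $c\mapsto c/(1+c\lambda)$ is increasing and subadditive on $[0,\infty)$, so
$$2(\log m)'=\frac{|r+s|}{1+|r+s|\lambda}-\frac{|r|}{1+|r|\lambda}-\frac{|s|}{1+|s|\lambda}\le0 .$$
Thus $[m]_I\le2m(\min I)\le2$. Multiplying representations term by term gives (a). If $r,s\ne0$, then $m(\lambda)\to0$ as $\lambda\to\infty$, which gives (b).

By (3), it suffices to prove (c) for $a=e_r$, uniformly in $r$ and $I$. Conjugation and the substitution $\lambda\mapsto|t|^{-1/2}\lambda$ reduce this to $t=1$. So, with $\varphi(\lambda)=\lambda^2+r\lambda$, we must bound
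$$\int_Ie^{i\varphi(\lambda)}\frac{\lambda}{\sqrt{1+|r|\lambda}}\,d\lambda .$$
Split $I$ at $|r|$. For $\lambda\le|r|$, the amplitude is increasing and lies in $[0,1]$. After completing the square, the integrals $\int_Je^{i\varphi}$ are Fresnel integrals, which are uniformly bounded. So (3) bounds this part. For $\lambda\ge|r|$, write the integrand as
$$\varphi'e^{i\varphi}\cdot\frac{\lambda}{2\lambda+r}\cdot\frac1{\sqrt{1+|r|\lambda}} .$$
Here $|\int_J\varphi'e^{i\varphi}|\le2$, and the last two factors are monotone with values in $[0,1]$. So (3) bounds this part too. ∎

Total variation is invariant under dilation. Therefore (2) gives, uniformly in $r>0$,
$$\|k(r\,\cdot)-\ell(r\,\cdot)\|_I\le[h(r\,\cdot)]_I\lesssim1,\qquad\|\operatorname{Im}k(r\,\cdot)\|_I\lesssim1. \tag{4}$$
The second bound follows from the first because $\ell$ is real.

## 4. The resolvent in the algebra

Only the logarithm $\ell$ prevents the free kernel from being uniformly bounded in $\mathcal A_I$. We remove from it a part that does not depend on $x$. Define
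$$\varepsilon(\lambda)=\frac1{1+\log^-\lambda},\qquad\Theta(\lambda;x,y)=\varepsilon(\lambda)\,\ell(\lambda\langle y\rangle),$$
$$\Gamma(\lambda;x,y)=k(\lambda|x-y|)-\ell(\lambda\langle y\rangle).$$
We use the same letter for a kernel and its integral operator. We write $\|K(x,y)\|_I$ for the norm of $\lambda\mapsto K(\lambda;x,y)$.

Put $w(x,y)=1+\log\langle x\rangle+\log^-|x-y|$. Since $\beta>2$,
$$\sup_y\int|V(x)|\,w(x,y)^2\,dx<\infty. \tag{5}$$
In particular, $v(x)w(x,y)v(y)\in L^2(\mathbb R^4)$.

**Lemma 2.** *For $x\neq y$,*
$$\|\varepsilon\|_I\lesssim1,\qquad\|\Theta(x,y)\|_I\lesssim1,\qquad\|\Gamma(x,y)\|_I\lesssim w(x,y).$$
*As functions of $\lambda$, all three extend to absolutely continuous functions on every interval $[0,L]$, with*
$$\varepsilon(0)=0,\qquad\Theta(0;x,y)=\frac1{2\pi},\qquad\Gamma(0;x,y)=G_0(x,y)+h(0)+\frac1{2\pi}\log\langle y\rangle .$$

*Proof.* Let $\tau=\log^-\lambda$. Then $\varepsilon=1/(1+\tau)$ and $2\pi\Theta=(\tau-\log\langle y\rangle)_+/(1+\tau)$. Both are monotone and locally Lipschitz in $\lambda>0$, with values in $[0,1]$. This proves the claims about $\varepsilon$ and $\Theta$.

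With $r=|x-y|$ we have
$$\Gamma=e_r(\lambda)h(\lambda r)+\big\{\ell(\lambda r)-\ell(\lambda\langle y\rangle)\big\}.$$
The first term is absolutely continuous on $[0,L]$, and (4) bounds its norm. The term in braces is Lipschitz and monotone in $\lambda$. It equals $\frac1{2\pi}\log(\langle y\rangle/r)$ for small $\lambda$ and vanishes for large $\lambda$. Finally, $|\log(\langle y\rangle/r)|\le w(x,y)$, because $r\le\langle x\rangle\langle y\rangle$ and $\langle y\rangle\le\langle x\rangle+r$. ∎

We work in the Bochner space $X_I=L^2(\mathbb R^2;\mathcal A_I)$. Off the diagonal, $\Theta$ and $\Gamma$ depend continuously on $(x,y)$ in the norm $[\,\cdot\,]_I$, so they are strongly measurable. Evaluation at any $\lambda\in I$ is a bounded map $X_I\to L^2$, and all operators below act separately at each $\lambda$.

By Lemma 1(a) and the Cauchy–Schwarz inequality, an integral operator satisfies
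$$\|K\|_{X_I\to X_I}\le2\Big(\iint\|K(x,y)\|_I^2\,dx\,dy\Big)^{1/2}. \tag{6}$$
In particular, a Hilbert–Schmidt operator that does not depend on $\lambda$, such as $P$, is bounded on $X_I$ uniformly in $I$. So is multiplication by $U$.

**Proposition 3.** *Each $\lambda_0\in[0,\infty]$ has a neighbourhood $\mathcal O$ in $[0,\infty]$ with the following property. For $I\subset\mathcal O$ and $f\in C_c(\mathbb R^2)$, the family $u(\lambda)=UvR(\lambda)f$ is an element of $X_I$, and $\|u\|_{X_I}\le C_{\mathcal O}\|f\|_1$.*

*Proof.* **Step 1: the equation for $u$.** Let $M(\lambda)=U+vR_0(\lambda)v$. By (1), for every $\lambda>0$ this operator is invertible on $L^2$, with inverse $U-UvR(\lambda)vU$. Also by (1),
$$M(\lambda)u(\lambda)=vR_0(\lambda)f .$$
Multiply this equation by
$$B(\lambda)=Q+\varepsilon(\lambda)P.$$
This operator is invertible on $L^2$ for each $\lambda>0$, and it is bounded on $X_I$ uniformly in $I$. Since $B$ maps the function $v$ to $\varepsilon v$, and $\ell(\lambda\langle y\rangle)$ does not depend on $x$, we have
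$$F:=BvR_0=v\Theta+Bv\Gamma. \tag{7}$$
The equation becomes
$$Nu=Ff,\qquad N:=BM=BU+v\Theta v+Bv\Gamma v. \tag{8}$$
By (5), (7), Lemma 2 and Minkowski's inequality,
$$\|Ff\|_{X_I}\lesssim\int\|v\,w(\cdot,y)\|_2\,|f(y)|\,dy\lesssim\|f\|_1. \tag{9}$$

Each $N(\lambda)$ with $\lambda>0$ is invertible on $L^2$. Hence any solution of (8) in $X_I$ equals $u(\lambda)$ at every $\lambda\in I$. By (9), it remains to show that $N$ has a uniformly bounded inverse on $X_I$ for $I$ near $\lambda_0$.

**Step 2: $0\le\lambda_0<\infty$.** By Lemma 2, the last expression in (8) also defines $N(0)$. If a function $b$ is absolutely continuous on every $[0,L]$, then
$$\|b-b(\lambda_0)\|_I\le[b-b(\lambda_0)]_I\to0\qquad\text{as }I\to\lambda_0.$$
Apply this to $\varepsilon$, and to $\Theta$ and $\Gamma$ for fixed $x\neq y$. Then (6) and dominated convergence, with the $L^2$ majorant $Cv(x)w(x,y)v(y)$, give
$$\|N-N(\lambda_0)\|_{X_I\to X_I}\to0\qquad\text{as }I\to\lambda_0. \tag{10}$$

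The operator $N(\lambda_0)$ is invertible on $L^2$. For $\lambda_0>0$ this was shown in Step 1. For $\lambda_0=0$ we have $B(0)=Q$. The difference $\Gamma(0;x,y)-G_0(x,y)$ does not depend on $x$, and $Q$ annihilates the function $v$. Therefore
$$N(0)=\frac{\|v\|_2^2}{2\pi}\,P+Q(U+vG_0v). \tag{11}$$
This operator is triangular on $PL^2\oplus QL^2$. Its diagonal blocks are a nonzero scalar and $Q(U+vG_0v)Q$, so it is invertible because zero is a regular point.

By (8), $N(\lambda_0)-U$ is Hilbert–Schmidt. Hence so is
$$N(\lambda_0)^{-1}-U=-U\big(N(\lambda_0)-U\big)N(\lambda_0)^{-1}.$$
By (6), $N(\lambda_0)$ therefore has an inverse on $X_I$ that is bounded uniformly in $I$. By (10) and a Neumann series, so does $N$ when $I$ is near $\lambda_0$.

**Step 3: $\lambda_0=\infty$.** For $\lambda\ge1$ we have $B=1$, $\Theta=0$ and $\Gamma(\lambda;x,y)=k(\lambda|x-y|)$. So for $I\subset[1,\infty)$ we can write $N=U(1+T)$, where $T=Uv\Gamma v$ is bounded on $X_I$ uniformly in $I$. The kernel of $T^2$ satisfies
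$$\|T^2(x,y)\|_I\le v(x)v(y)\int\big\|k(|z-x|\,\cdot)\,k(|z-y|\,\cdot)\big\|_I\,|V(z)|\,dz. \tag{12}$$
By Lemma 2, the integrand is at most $Cw(z,x)w(z,y)|V(z)|$. By (5) and Cauchy–Schwarz, the integral of this majorant is bounded uniformly in $x$ and $y$.

Fix $z\ne x,y$. When $\min I$ is large, the term $\ell$ in (2) vanishes in both factors. The norm in the integrand is then at most $C\|e_{|z-x|}e_{|z-y|}\|_I$, which tends to $0$ as $I\to\infty$ by Lemma 1(b).

Dominated convergence, first in (12) and then in (6), gives $\|T^2\|_{X_I\to X_I}\to0$ as $I\to\infty$. Hence
$$N^{-1}=(1-T)(1-T^2)^{-1}U$$
exists and is uniformly bounded on $X_I$ when $\min I$ is large. ∎

## 5. Proof of the theorem

Let $f,g\in C_c(\mathbb R^2)$, and put
$$\phi=f-VR(\lambda)f,\qquad\psi=g-VR(\lambda)g .$$
These functions lie in $L^1\cap L^{2,1}$. By (1), $Rf=R_0\phi$, and so $f=\phi+VR_0\phi$. The same holds for $g$ and $\psi$. Write $(f,g)=\int f\bar g$. Since $V$ is real,
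$$
\begin{aligned}
(Rf,g)-(f,Rg)&=(R_0\phi,\ \psi+VR_0\psi)-(\phi+VR_0\phi,\ R_0\psi)\\
&=(R_0\phi,\psi)-(\phi,R_0\psi)=2i\,a(\lambda),
\end{aligned}\tag{13}
$$
where
$$a(\lambda)=\iint\operatorname{Im}k(\lambda|x-y|)\;\phi(\lambda;y)\,\overline{\psi(\lambda;x)}\,dx\,dy .$$

Suppose that $I$ lies in one of the neighbourhoods given by Proposition 3. Since $\phi=f-vu$,
$$\int\|\phi(\cdot\,;y)\|_I\,dy\le\|f\|_1+\|v\|_2\|u\|_{X_I}\lesssim\|f\|_1,$$
and likewise for $\psi$. By (4) and Lemma 1(a), the integral defining $a$ converges in $\mathcal A_I$, and $\|a\|_I\lesssim\|f\|_1\|g\|_1$.

Let $I^2=\{\lambda^2:\lambda\in I\}$. Stone's formula, (13) and Lemma 1(c) now give
$$\big|\big(e^{itH}\mathbf 1_{I^2}(H)f,\,g\big)\big|=\frac2\pi\Big|\int_Ie^{it\lambda^2}a(\lambda)\,\lambda\,d\lambda\Big|\lesssim|t|^{-1}\|f\|_1\|g\|_1. \tag{14}$$

By compactness, $[0,\infty]$ has a partition into finitely many intervals, each contained in one of the neighbourhoods of Proposition 3. Cutting an arbitrary $I$ along this fixed partition shows that (14) holds for all $I$, with a single constant.

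Finally, let $I$ increase to $(0,\infty)$. Then $\mathbf 1_{I^2}(H)\to P_{ac}(H)$ strongly, so
$$\big|\big(e^{itH}P_{ac}(H)f,\,g\big)\big|\le C_V|t|^{-1}\|f\|_1\|g\|_1 .$$
The theorem follows by duality and the density of $C_c$ in $L^1$. ∎

**Remark.** The decay of $V$ was used only through $|V|\lesssim\langle x\rangle^{-2}$ and (5). So the same proof works whenever zero is a regular point, $|V|\lesssim\langle x\rangle^{-2}$ and $\int|V(x)|(1+\log\langle x\rangle)^2dx<\infty$.
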